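# Similarity schemes without full injectivity, commutative and noncommutative

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cipriani, Guido, Isola and Sauvageot proved that a *fully injective* similarity scheme generates a self-similar compact Hausdorff space in which all its approximating spaces embed with dense union. We prove that every similarity scheme does so. We also show that the largest Hausdorff quotient of their limit space is always a fixed point, and that full injectivity is necessary and sufficient for a universal solution. These results extend to C\*-algebraic similarity schemes with any nuclear alphabet algebra.

## 1. Introduction

### 1.1 Setting and known results

A *similarity scheme* [4] consists of nonempty compact Hausdorff spaces $Y,X_0,X_1$, a continuous surjection $\pi:Y\times X_0\to X_1$, and a continuous injection $X_0\to X_1$, which we treat as an inclusion.

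Let $Z$ be compact Hausdorff and $i:X_0\to Z$ continuous. Define $\widehat Z$ as the largest Hausdorff quotient of $Y\times Z$ in which $(y,i(x))$ and $(y',i(x'))$ are identified whenever $\pi(y,x)=\pi(y',x')$. It receives a map $X_0\subset X_1\to\widehat Z$. If $i$ is injective, the stated identifications and the diagonal already form a closed equivalence relation, and $X_0\to\widehat Z$ is injective.

Putting $X_{n+1}=\widehat{X_n}$ gives a chain $X_0\subset X_1\subset\cdots$ with union $V$. We write $yx\in X_{n+1}$ for the class of $(y,x)\in Y\times X_n$, and $wx=y_1(\cdots(y_mx))$ for $w=(y_1,\dots,y_m)$. The addresses of $x\in X_n$ form the set

$$\Gamma_n(x)=\{\mathbf y\in Y^{\mathbb N}: x\in(\mathbf y|_m)X_0\text{ for all }m\ge n\}.$$

The limit space $X_\infty$ is the quotient of $Y^{\mathbb N}$ by the smallest equivalence relation that collapses each $\Gamma_n(x)$. The scheme is *fully injective* if the resulting map $V\to X_\infty$ is injective.

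The best previous results known to me are the following.

* **Cipriani–Guido–Isola–Sauvageot** [4, Theorems 4.4 and 5.1]. If the scheme is fully injective, then $X_\infty$ is compact Hausdorff, contains $V$ densely, and satisfies $\widehat{X_\infty}\cong X_\infty$. For other schemes they observe that the limit is a fixed point "in some cases" [4, Remark 7.5].
* **Leinster** [6], extending a theorem of Freyd, gives a necessary and sufficient condition for a system of gluing equations to have a final coalgebra. Each of his equations involves finitely many pieces. Metric versions are known for the Sierpiński carpet [7] and for finite point gluings under an admissibility hypothesis [8].
* In the noncommutative setting, [3] constructs one example, the noncommutative Sierpiński gasket. A general theory is announced in [4] as work in progress. I know of no published version.

### 1.2 Results for spaces

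A *self-similar compactification* is a compact Hausdorff space $Z\supset V$ with the following properties:

* each inclusion $X_n\to Z$ is continuous, and $V$ is dense;
* the map $(y,x)\mapsto yx$ extends to a continuous map $Y\times Z\to Z$ inducing a homeomorphism $\widehat Z\to Z$.

Two of them are regarded as the same if some homeomorphism between them fixes $V$ pointwise. One is *smallest* if every other maps onto it continuously, fixing $V$ pointwise. The main theorem of [4] produces a self-similar compactification for fully injective schemes.

**Theorem 1.** *Take any similarity scheme, and let $K$ be the largest Hausdorff quotient of $X_\infty$.*

**(a)** *A self-similar compactification exists. It can be chosen metrizable if $Y$ and $X_0$ are metrizable.*

**(b)** *We have $\widehat K\cong K$, compatibly with the maps from $X_0$. Every self-similar compactification maps onto $K$. The scheme has a largest fully injective quotient scheme over $Y$, and $K$ is its limit space.*

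**(c)** *Suppose $X_1\ne X_0$. A function on $V$ extends continuously to every self-similar compactification if and only if it comes from $C(K)$. There is always more than one self-similar compactification. If $Y$ and $X_0$ are metrizable, there are at least continuum many metrizable ones.*

**(d)** *The scheme is fully injective if and only if $Z\mapsto\widehat Z$ has a final coalgebra in the category of compact Hausdorff spaces containing $X_0$ and continuous maps fixing $X_0$ pointwise. If $X_1\neq X_0$, this is also equivalent to the existence of a smallest self-similar compactification. Both objects are then $X_\infty$.*

The passage to $K$ is needed: $X_\infty$ can fail to be $T_1$ even when $|Y|=|X_0|=2$ (Example 8.1). For finite data, the final coalgebra statement is close to Leinster's theorem. Here $Y$ and $X_0$ are arbitrary compact Hausdorff spaces.

### 1.3 Results for C\*-algebras

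All C\*-algebras, subalgebras and homomorphisms are unital, and $\otimes$ is the minimal tensor product. Following [4], a *C\*-scheme* consists of nonzero C\*-algebras $B,A_0$, a subalgebra $A_1\subset B\otimes A_0$, and a surjective homomorphism $r:A_1\to A_0$. **We assume that $B$ is nuclear.** This includes all commutative and all finite-dimensional $B$. Nothing is assumed about $A_0$ or $A_1$.

Put $B_n=B^{\otimes n}$ and $D=B^{\otimes\mathbb N}$, and write $f^{(n)}=\mathrm{id}_{B_n}\otimes f$.

A *pair* is a C\*-algebra $C$ with a homomorphism $\rho_C:C\to A_0$. It is *full* if $\rho_C$ is onto. *Morphisms* of pairs are homomorphisms over $A_0$. The gluing functor is

$$\Phi(C)=\{x\in B\otimes C:\rho_C^{(1)}x\in A_1\},\qquad \rho_{\Phi(C)}=r\rho_C^{(1)},\qquad \Phi(f)=f^{(1)}.$$

It preserves full pairs and injective morphisms. Let $(A_n,r_n)=\Phi^n(A_0,\mathrm{id})$, so that $A_n\subset B_n\otimes A_0\subset D\otimes A_0$.

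Let $L$ be the C\*-algebra of bounded sequences $a=(a_n)_{n\ge0}$ with $a_n\in A_n$ and $r^{(n)}a_{n+1}=a_n$. Put $\rho_n(a)=a_n$, and regard $L$ as a pair through $\rho_0$. The formulas $\rho_{n+1}j=\rho_n^{(1)}$ define a morphism $j:\Phi(L)\to L$. It is injective because the $\rho_n$ are jointly faithful.

For a subalgebra $C\subset L$, put $\Psi(C)=j(\Phi(C))$. A *realization* is a full subalgebra $A\subset L$ with $\Psi(A)=A$. The *limit algebra* is

$$A_\infty=\{a\in L: a_n\to d\otimes1\text{ in }D\otimes A_0\text{ for some }d\in D\}.$$

Our substitute for full injectivity says that boundary values can be read from the alphabet.

**Definition.** Let $N_m$ be the closed left ideal of $B_m\otimes A_0$ generated by $\ker r_m$. The scheme is *separated* if, for every self-adjoint $a\in A_0$ and every $\varepsilon>0$, there are $m$ and a self-adjoint $b\in B_m$ such that

$$\operatorname{dist}(\tilde a-b\otimes1,\,N_m)<\varepsilon. \tag{1}$$

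Here $\tilde a\in A_m$ is any element with $r_m\tilde a=a$; the choice does not matter.

A *subscheme* is given by subalgebras $A_0'\subset A_0$ and $A_1'\subset A_1\cap(B\otimes A_0')$ with $r(A_1')=A_0'$. A *$\Phi$-algebra* is a full pair $C$ with a morphism $\alpha:\Phi(C)\to C$. It is *initial* if for each $\Phi$-algebra $(C',\alpha')$ there is a unique morphism $h:C\to C'$ with $h\alpha=\alpha'\Phi(h)$.

**Theorem 2.** *Take any C\*-scheme with $B$ nuclear.*

**(a)** *A realization exists, and every realization maps onto every $A_n$. If $B$ and $A_0$ are separable, a separable realization exists.*

**(b)** *We have $\Psi(A_\infty)=A_\infty$, and $A_\infty$ lies in every realization. There is a largest separated subscheme, and its limit algebra is $A_\infty$.*

**(c)** *The following are equivalent: (i) the scheme is separated; (ii) $A_\infty$ is a realization; (iii) an initial $\Phi$-algebra exists. The initial $\Phi$-algebra is then $(A_\infty,j)$.*

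**(d)** *If the scheme is separated, $A_0$ is separable and $A_1$ is nuclear, then $A_\infty$ is nuclear.*

The existence proof combines the chain construction of Adámek [1] with a standard projective C\*-algebra. The definition of $A_\infty$ and the proof of (d) are modelled on the gasket [3]. Section 5 adapts the successive approximation in the proof of Tietze's theorem.

## 2. Preliminaries

We use the following standard facts; see [2] for tensor products and nuclearity.

* **(T1)** If a homomorphism $f$ is injective or surjective, so is $f^{(n)}$. Under a surjective homomorphism, every element has a lift of the same norm, which can be chosen self-adjoint if the element is.
* **(T2)** For a closed subspace $E\subset C$, an element $x\in B_n\otimes C$ lies in $B_n\otimes E$ if and only if $(\omega\otimes\mathrm{id})x\in E$ for all $\omega\in B_n^*$. This follows by approximating $\mathrm{id}_{B_n}$ pointwise by finite-rank completely positive contractions.
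* **(T3)** Homomorphisms from $B$ and $C$ with commuting ranges combine to a homomorphism on $B\otimes C$.

By (T2), $(f^{(1)})^{-1}(B\otimes E)=B\otimes f^{-1}(E)$ for a homomorphism $f$ and a subalgebra $E$ of its target. Induction on $n$ therefore gives

$$\Phi^n(C)=\{x\in B_n\otimes C:\rho_C^{(n)}x\in A_n\},\qquad\rho_{\Phi^n(C)}=r_n\rho_C^{(n)}. \tag{2}$$

Taking $C=A_m$ gives

$$A_{n+m}=\{x\in B_n\otimes A_m:r_m^{(n)}x\in A_n\},\qquad r_{n+m}=r_nr_m^{(n)}. \tag{3}$$

In particular, a bounded sequence $(a_n)$ lies in $L$ exactly when $a_{n+1}\in B_n\otimes A_1$ and $r^{(n)}a_{n+1}=a_n$ for all $n$.

Define $j_0=\mathrm{id}$ and $j_{n+1}=j\Phi(j_n)$. Each $j_n:\Phi^n(L)\to L$ is injective, and

$$\Psi^n(C)=j_n(\Phi^n(C)),\qquad \rho_{n+m}j_n=\rho_m^{(n)}. \tag{4}$$

If $A$ is a realization, then $A=\Psi^n(A)$, so (2) and (4) give $\rho_n(A)=A_n$.

## 3. Existence of realizations

If $B$ is finite-dimensional, $L$ itself is a realization, though usually a nonseparable one. In general it is not. For example, take $X_1=Y=[0,1]$ and $X_0=\{0\}$, so that $V$ consists of the finitely supported sequences. The function $\sin(y_1\sum_{n\ge2}ny_n)$ belongs to $L$ but is not equicontinuous in $y_1$, so it does not belong to $\Psi(L)$. We therefore build realizations from below.

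**Lemma 3.1.** *If $C\subset L$ is full and $C\subset\Psi(C)$, then $A=\overline{\bigcup_n\Psi^n(C)}$ is a realization.*

*Proof.* The algebras $C_n=\Psi^n(C)$ increase, and $C_n\subset\Psi(C_n)\subset\Psi(A)$. Hence $A\subset\Psi(A)$.

Conversely, let $x\in\Phi(A)$ and $\varepsilon>0$. Choose $n$ and $x'\in B\otimes C_n$ with $\|x-x'\|<\varepsilon$. Since $C$ is full, there is $e\in B\otimes C$ with $\rho_0^{(1)}e=\rho_0^{(1)}(x-x')$ and $\|e\|<\varepsilon$. Then $x'+e\in\Phi(C_n)$, so $j(x)$ is within $2\varepsilon$ of $C_{n+1}$. ∎

**Lemma 3.2.** *Let $P$ be a pair and let $\xi_k:P\to\Phi(P)$, $k\ge0$, be morphisms. There are morphisms $h_k:P\to L$ with*

$$h_k=j\,\Phi(h_{k+1})\,\xi_k. \tag{5}$$

*If all the $\xi_k$ are equal, so are the $h_k$.*

*Proof.* Define morphisms $h_{k,n}:P\to A_n$ by $h_{k,0}=\rho_P$ and $h_{k,n+1}=\Phi(h_{k+1,n})\xi_k$. We claim that $r^{(n)}h_{k,n+1}=h_{k,n}$ for all $k$. For $n=0$ this says that $h_{k,1}$ is a morphism. For $n\ge1$, induction gives

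$$r^{(n)}h_{k,n+1}=\Phi(r^{(n-1)}h_{k+1,n})\xi_k=\Phi(h_{k+1,n-1})\xi_k=h_{k,n}.$$

Put $h_k=(h_{k,n})_n$. ∎

**Proof of Theorem 2(a).** Choose a set $G\ni1$ of self-adjoint contractions generating $A_0$, countable if $A_0$ is separable. Let $P$ be the universal unital C\*-algebra generated by self-adjoint contractions $p_g$, $g\in G$, with no other relations. It is a full pair through $\rho_P(p_g)=g$.

Since $\Phi(P)$ is full, each $g$ lifts to a self-adjoint contraction in $\Phi(P)$. Any choice of such lifts defines a morphism $P\to\Phi(P)$.

Take any sequence $(\xi_k)$ of such morphisms, and let $C\subset L$ be generated by all the $h_k(P)$. Then $C$ is full, and $C\subset\Psi(C)$ by (5). Lemma 3.1 gives a realization, which we denote by $A(\xi)$. If $B$ and $A_0$ are separable, so are $C$, all the $\Psi^n(C)$, and $A(\xi)$. ∎

## 4. The limit algebra is always a fixed point

For $a\in A_\infty$, define $\kappa(a)\in D$ by $a_n\to\kappa(a)\otimes1$. The set $A_\infty$ is a closed subalgebra of $L$. The homomorphism $\kappa$ is isometric, because $\|a_n\|$ increases to $\|a\|$. We identify $B_n\otimes D$ with $D$.

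**Proposition 4.1.** *We have $\Psi(A_\infty)=A_\infty$, and $\kappa j_n=\kappa^{(n)}$ on $\Phi^n(A_\infty)$.*

*Proof.* For $x\in B\otimes A_\infty$ we have $\rho_n^{(1)}x\to\kappa^{(1)}(x)\otimes1$. Indeed, this holds for elementary tensors, and the maps are contractions. So if $x\in\Phi(A_\infty)$, then $j(x)\in A_\infty$ and $\kappa j(x)=\kappa^{(1)}x$. The formula for $j_n$ follows by induction.

Conversely, let $a\in A_\infty$ and $\omega\in B^*$. The sequence $S_\omega a=((\omega\otimes\mathrm{id})a_{n+1})_n$ lies in $L$ and converges to $(\omega\otimes\mathrm{id})\kappa(a)\otimes1$. Thus $S_\omega a\in A_\infty$, and every slice of $\kappa(a)$ lies in $\kappa(A_\infty)$.

By (T2), $\kappa(a)=\kappa^{(1)}x$ for some $x\in B\otimes A_\infty$. Injectivity of $\kappa$ gives $(\omega\otimes\mathrm{id})x=S_\omega a$ for all $\omega$. Hence $\rho_n^{(1)}x=a_{n+1}$ for all $n$. The case $n=0$ shows that $x\in\Phi(A_\infty)$, and then $j(x)=a$. ∎

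For $a\in A_\infty$, write $a^{[n]}=j_n^{-1}(a)\in B_n\otimes A_\infty$. Since $\kappa^{(n)}$ is isometric,

$$\|a^{[n]}-b\otimes1\|=\|\kappa(a)-b\|\qquad(b\in B_n). \tag{6}$$

**Proposition 4.2.** *Every realization $A$ contains $A_\infty$.*

*Proof.* Let $a\in A_\infty$ and $\varepsilon>0$. Choose $n$ and $b\in B_n$ with $\|a_m-b\otimes1\|<\varepsilon$ for all $m\ge n$. Lift $a_n-b\otimes1$ to $e\in B_n\otimes A$ with $\|e\|<\varepsilon$.

By (2), $b\otimes1+e\in\Phi^n(A)$, so $a'=j_n(b\otimes1+e)$ lies in $A$. By (4), $a'_n=a_n$ and $\|a'_m-b\otimes1\|<\varepsilon$ for $m\ge n$. Therefore $\|a-a'\|\le2\varepsilon$. ∎

## 5. Separation is equivalent to fullness of the limit

Condition (1) controls $\tilde a-b\otimes1$ only at the boundary. We must turn this into control in norm.

First, **if (1) holds at level $m$, it holds at level $m+1$ with the same $b$.** To see this, write

$$\tilde a=b\otimes1+e+\sum_iu_ik_i,$$

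where the sum is finite, $\|e\|<\varepsilon$, $u_i\in B_m\otimes A_0$ and $k_i\in\ker r_m$. Lift $e,u_i,k_i$ through $r^{(m)}$ to $e',u_i',k_i'\in B_m\otimes A_1$, with $\|e'\|<\varepsilon$. By (3), $k_i'\in\ker r_{m+1}$, and $b\otimes1+e'+\sum u_i'k_i'$ is a lift of $a$ in $A_{m+1}$. This proves the claim.

**Lemma 5.1.** *Suppose the scheme is separated, and let $z\in B_n\otimes A_0$ be self-adjoint. There are $m\ge1$ and self-adjoint elements $z'\in B_n\otimes A_m$ and $c\in B_{n+m}$ such that*

$$r_m^{(n)}z'=z,\qquad\|c\|\le\|z\|,\qquad\|z'-c\otimes1\|\le\tfrac34\|z\|.$$

*Proof.* We may assume $\|z\|=1$. Fix a real function $\tau\in C_c^\infty(\mathbb R)$ with $\tau(s)=s$ on $[-1,1]$ and $|\tau|\le5/4$. Write $\tau(s)=\int\gamma(t)e^{its}\,dt$, and choose $\eta>0$ with $\eta\int|t\gamma(t)|\,dt<1/8$.

For a given $m$, put

$$E=B_{n+m}\otimes A_0,\qquad E'=B_n\otimes A_m\subset E,\qquad J=\ker\big(r_m^{(n)}:E'\to B_n\otimes A_0\big).$$

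Let $N$ be the closed left ideal of $E$ generated by $J$, and put $\nu(x)=\operatorname{dist}(x,N)$. Since $J$ is an ideal of $E'$, we have $ENE'\subset N$. Hence

$$\nu(uxv)\le\|u\|\,\nu(x)\,\|v\|\qquad(u,x\in E,\ v\in E'). \tag{7}$$

We regard $B_{n+m}$ as a subalgebra of $E$.

*Step 1: approximation at the boundary.* Write $z=\sum_ib_i\otimes a_i+e$ as a finite sum, with $b_i\in B_n$, $a_i\in A_0$ and $e$ self-adjoint and $\|e\|<\eta/2$. Apply (1) to the $a_i$ at a common level $m\ge1$. This gives self-adjoint lifts $\tilde a_i\in A_m$ and self-adjoint approximants $c_i\in B_m$. Let $\tilde e\in E'$ be a self-adjoint lift of $e$ of the same norm, and put

$$\tilde z=\sum_i b_i\otimes\tilde a_i+\tilde e,\qquad b=\sum_i b_i\otimes c_i.$$

Then $\tilde z\in E'$ lifts $z$. Since $b_i\otimes N_m\subset N$, sufficiently small errors in (1) give $\nu(\tilde z-b)<\eta$.

*Step 2: truncation.* Duhamel's formula reads

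$$e^{it\tilde z}-e^{itb}=i\int_0^te^{i(t-s)b}(\tilde z-b)e^{is\tilde z}\,ds.$$

As $e^{is\tilde z}\in E'$, (7) gives $\nu(e^{it\tilde z}-e^{itb})\le|t|\eta$. Integrating against $\gamma$ shows that the self-adjoint element $\delta=\tau(\tilde z)-\tau(b)$ satisfies $\nu(\delta)<1/8$.

*Step 3: cutting off.* Let $(e_\lambda)$ be an approximate unit of positive contractions for $J$. Then $x(1-e_\lambda)\to0$ for all $x\in N$. So some $u=1-e_\lambda$ satisfies $\|\delta u\|<1/8$. Put

$$z'=\tfrac12\big(\tau(\tilde z)u+u\tau(\tilde z)\big),\qquad c=\tfrac12\tau(b).$$

Then $z'\in E'$ lifts $\tau(z)=z$, and $\|c\|\le5/8$. Finally,

$$z'-c=\tfrac12(\delta u+u\delta)+\tfrac12\Big(\tau(b)\big(u-\tfrac12\big)+\big(u-\tfrac12\big)\tau(b)\Big).$$

Since $\|u-\frac12\|\le\frac12$, this has norm at most $1/8+5/8=3/4$. ∎

**Proof of (i)⇔(ii) in Theorem 2(c).** By Proposition 4.1, (ii) means that $A_\infty$ is full. If it is, every self-adjoint element of $A_0$ has a self-adjoint lift $a\in A_\infty$. For large $m$, the element $a_m$ is close in norm to some self-adjoint $b\otimes1$ with $b\in B_m$. This gives (1).

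Conversely, assume separation, and let $x_0\in A_0$ be a self-adjoint contraction. Put $n_0=0$ and $d_0=0$. We construct integers $n_0<n_1<\cdots$ and self-adjoint elements $x_k\in A_{n_k}$, $d_k\in B_{n_k}$ such that $x_{k+1}$ lifts $x_k$ and

$$\|x_k-d_k\otimes1\|\le(3/4)^k,\qquad\|d_{k+1}-d_k\|\le(3/4)^k.$$

Given stage $k$, apply Lemma 5.1 to $z=x_k-d_k\otimes1$, and set

$$n_{k+1}=n_k+m,\qquad x_{k+1}=d_k\otimes1+z',\qquad d_{k+1}=d_k+c.$$

By (3), $x_{k+1}\in A_{n_{k+1}}$, and the estimates hold.

The $x_k$ are bounded, so they determine $a\in L$ with $a_{n_k}=x_k$. For $n_k\le n\le n_{k+1}$, the element $a_n-d_k\otimes1$ is the image of $x_{k+1}-d_k\otimes1$ under the homomorphism $r^{(n)}_{n_{k+1}-n}$. Its norm is therefore at most $2(3/4)^k$. Hence $a_n\to(\lim_kd_k)\otimes1$. Thus $a\in A_\infty$ and $a_0=x_0$. ∎

**End of the proof of Theorem 2(b).** Put $A_0'=\rho_0(A_\infty)$ and $A_1'=A_1\cap(B\otimes A_0')$. Proposition 4.1 and (T1) give $\rho_1(A_\infty)=A_1'$. Hence $r(A_1')=A_0'$, and we have a subscheme.

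For $a\in A_\infty$, (4) gives $a_{n+1}=\rho_1^{(n)}a^{[n]}\in B_n\otimes A_1'$. So the limit algebra of this subscheme is all of $A_\infty$. It maps onto $A_0'$, and therefore the subscheme is separated.

The limit algebra of any separated subscheme $(A_0'',A_1'')$ lies in $A_\infty$ and maps onto $A_0''$. Hence $A_0''\subset A_0'$, and consequently $A_1''\subset A_1'$. ∎

**Proof of Theorem 2(d).** Nuclearity passes to ideals, quotients and extensions [2]. Thus $A_0$ and $\ker r$ are nuclear. The kernel of $A_{n+1}\to A_n$ is $B_n\otimes\ker r$, so every $A_n$ is nuclear.

By the Choi–Effros lifting theorem [2, Appendix C], a surjection onto a separable nuclear C\*-algebra has a unital completely positive section. Let $s:A_0\to A_\infty$ be one. By (2), $j_ns^{(n)}$ maps $A_n$ into $A_\infty$.

For $a\in A_\infty$, choose $b_n\in B_n$ tending to $\kappa(a)$. By (6),

$$\|j_ns^{(n)}a_n-a\|\le\|a_n-b_n\otimes1\|+\|b_n-\kappa(a)\|\to0.$$

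So the identity of $A_\infty$ is a pointwise limit of unital completely positive maps that factor through nuclear algebras. Hence $A_\infty$ is nuclear. ∎

## 6. The universal property

**Proof of (ii)⇒(iii).** Let $(C,\alpha)$ be a $\Phi$-algebra. Define $\alpha_n:\Phi^n(C)\to C$ by $\alpha_0=\mathrm{id}$ and $\alpha_{n+1}=\alpha\Phi(\alpha_n)$. Then $\alpha_{n+m}=\alpha_n\alpha_m^{(n)}$.

Call a sequence $x_n\in\Phi^n(C)$ *admissible* for $a\in A_\infty$ if $\rho_C^{(n)}x_n=a_n$ and $x_n\to\kappa(a)\otimes1$ in $D\otimes C$. Such sequences exist: choose $b_n\in B_n$ tending to $\kappa(a)$, and add to $b_n\otimes1$ a norm-preserving lift of $a_n-b_n\otimes1$.

The homomorphism $\alpha_m^{(n)}:B_n\otimes\Phi^m(C)\to B_n\otimes C$ sends $b_n\otimes1$ to $b_n\otimes1$. For any admissible sequence, it follows that

$$\|\alpha_{n+m}x_{n+m}-\alpha_nx_n\|\le\|\alpha_m^{(n)}x_{n+m}-x_n\|\le\|x_{n+m}-b_n\otimes1\|+\|x_n-b_n\otimes1\|.$$

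So $h(a)=\lim_n\alpha_nx_n$ exists. It does not depend on the admissible sequence, since any two differ by a null sequence. Admissibility respects linear combinations, products and adjoints, so $h$ is a homomorphism. Also $\rho_C\alpha_nx_n=r_na_n=a_0$, so $h$ is a morphism.

We check that $hj=\alpha\Phi(h)$. Let $x\in\Phi(A_\infty)$, and let $(x_n)$ be admissible for $j(x)$. Choose a finite sum $x'=\sum_i c_i\otimes a^i$, with $c_i\in B$ and $a^i\in A_\infty$, such that $\|x-x'\|<\varepsilon$. Take $(x^i_n)$ admissible for $a^i$, and put $z_n=\sum_i c_i\otimes x_n^i$. Then

$$\|x_{n+1}-z_n\|\to\|\kappa^{(1)}(x-x')\|<\varepsilon,\qquad\alpha_n^{(1)}z_n\to h^{(1)}x'.$$

As $\varepsilon$ is arbitrary, $\alpha_n^{(1)}x_{n+1}\to h^{(1)}x$. Applying $\alpha$ gives $hj(x)=\alpha h^{(1)}x$.

For uniqueness, suppose a morphism $h'$ satisfies $h'j=\alpha\Phi(h')$. Then $h'(a)=\alpha_n(h'^{(n)}a^{[n]})$ for every $n$. By (4) and (6), the sequence $h'^{(n)}a^{[n]}$ is admissible for $a$. Thus $h'=h$, and $(A_\infty,j)$ is initial. ∎

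**Proof of (iii)⇒(ii).** Let $(I,\alpha)$ be initial. By Lambek's lemma [5], the structure map of an initial algebra is invertible. Apply Lemma 3.2 with $\xi_k=\alpha^{-1}$. We obtain a morphism $\theta=(\theta_n):I\to L$ with $\theta_{n+1}\alpha=\theta_n^{(1)}$ on $\Phi(I)$. Since $I$ is full, it suffices to show that $\theta(I)\subset A_\infty$.

Let $M$ be the algebra of bounded double sequences $(z_{n,m})$ in $D\otimes A_0\otimes A_0$, modulo those tending to zero as $\min(n,m)\to\infty$. By (T3) and $B\otimes D=D$, there is a homomorphism

$$\beta:B\otimes M\to M,\qquad\beta(b\otimes[z_{n,m}])=[b\otimes z_{n-1,m-1}].$$

Entries with $n=0$ or $m=0$ do not affect a class. Define $u,u':I\to M$ by

$$u(x)=[\theta_n(x)_{12}],\qquad u'(x)=[\theta_m(x)_{13}],$$

where the subscripts indicate the tensor factors occupied.

For $z\in B\otimes I$ we have $\beta u^{(1)}z=[(\theta_{n-1}^{(1)}z)_{12}]$, as one checks on elementary tensors. Hence $\beta u^{(1)}=u\alpha$ on $\Phi(I)$. The same holds for $u'$.

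Make $I\oplus M$ a full pair through its first summand. Then $\Phi(I\oplus M)=\Phi(I)\oplus(B\otimes M)$, and $\alpha\oplus\beta$ makes it a $\Phi$-algebra. Both $(\mathrm{id},u)$ and $(\mathrm{id},u')$ are morphisms of $\Phi$-algebras. Initiality forces $u=u'$.

Fix $x\in I$ and a state $\sigma$ of $A_0$, and put $d_m=(\mathrm{id}\otimes\sigma)\theta_m(x)$. Applying $\sigma$ to the third factor in $u(x)=u'(x)$ gives

$$\|\theta_n(x)-d_m\otimes1\|\to0\qquad(n,m\to\infty).$$

So $(d_m)$ is Cauchy and $\theta_n(x)\to(\lim_m d_m)\otimes1$. ∎

This completes the proof of Theorem 2. If $B$ and $A_0$ are commutative, so are $A_\infty$ and $M$. In that case, the same proofs show that Theorem 2(c) also holds with initiality taken among commutative $\Phi$-algebras.

## 7. Proof of Theorem 1

Take $B=C(Y)$ and $A_i=C(X_i)$, with $A_1\subset C(Y\times X_0)$ through $\pi$ and with $r$ the restriction map. Then $\Phi(C(Z))=C(\widehat Z)$ and $A_n=C(X_n)$.

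The algebra $L$ consists of the bounded functions on $V$ that are continuous on each $X_n$, with $f_n(w,x)=f(wx)$. A function $f\in L$ lies in $\Psi(C)$ exactly when $y\mapsto f(y\,\cdot)$ is a norm-continuous map into $C$. By Gelfand duality, realizations are exactly the algebras $C(Z)|_V$ of self-similar compactifications. So **(a)** is a special case of Theorem 2(a).

We need two elementary observations.

* The gluing identifies only points of $Y\times X_0$. Hence, for $u\in V$ and $n\ge0$,
$$yu\in X_{n+1}\ \Longrightarrow\ u\in X_n. \tag{8}$$
In particular, $wu\in X_0$ implies $u\in X_0$.
* For $w\in Y^n$ and $x\in X_0$, the set $\Gamma_n(wx)$ contains a sequence beginning with $w$. Indeed, write successively $x=y_1x_1$, $x_1=y_2x_2$, and so on, with all $x_i\in X_0$.

**Lemma 7.1.** *We have $\kappa(A_\infty)=C(X_\infty)=C(K)$ inside $C(Y^{\mathbb N})$. For $f\in A_\infty$, the function $\kappa(f)$ equals $f(x)$ on $\Gamma_n(x)$.*

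*Proof.* Let $f\in A_\infty$ and $\mathbf y\in\Gamma_n(x)$. Write $x=(\mathbf y|_m)x_m$ with $x_m\in X_0$. Then $f(x)=f_m(\mathbf y|_m,x_m)\to\kappa(f)(\mathbf y)$. So $\kappa(f)$ is constant on $\Gamma_n(x)$, with value $f(x)$.

Conversely, let $F\in C(Y^{\mathbb N})$ be constant on each $\Gamma_n(x)$, and call this value $f(x)$. It does not depend on $n$, since $\emptyset\ne\Gamma_n(x)\subset\Gamma_{n+1}(x)$.

The set $\{(x,\mathbf y):x\in X_n,\ \mathbf y\in\Gamma_n(x)\}$ is compact and projects onto $X_n$. On it we have $f(x)=F(\mathbf y)$, so $f|_{X_n}$ is continuous. By the second observation, $f_n(w,x)$ is a value of $F$ on the cylinder of $w$. Uniform continuity of $F$ now gives $f_n\to F\otimes1$. ∎

**Lemma 7.2.** *A similarity scheme is separated if and only if it is fully injective.*

*Proof.* If the scheme is separated, $A_\infty$ maps onto every $C(X_n)$ by Theorem 2. By Lemma 7.1, the map $V\to X_\infty$ is then injective.

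Conversely, full injectivity makes the sets $\Gamma_0(x)$ pairwise disjoint. Put

$$\Omega_m=\{(x,\mathbf y)\in X_0\times Y^{\mathbb N}:x\in(\mathbf y|_m)X_0\}.$$

These compact sets decrease, by (8). Their intersection $\Omega$ projects injectively into $Y^{\mathbb N}$.

Let $a\in C(X_0)$ be real. By the Tietze and Stone–Weierstrass theorems, there is a real continuous function $b$ of finitely many coordinates with $|a(x)-b(\mathbf y)|<\varepsilon$ on $\Omega$. By compactness, this inequality holds on $\Omega_m$ for large $m$. It is exactly (1), because $N_m$ consists of the functions vanishing on $\{(w,x):wx\in X_0\}$. ∎

Theorem 2(b), these lemmas, and the Hausdorff property for fully injective schemes [4, Theorem 4.4] give **(b)**. The commutative form of Theorem 2(c) gives the final coalgebra statement in **(d)**.

**Proof of (c).** Fix $v\in X_1\setminus X_0$. We use the realizations $A(\xi)$ of Section 3, keeping the notation $G,P,C,h_k$. Formula (5) gives

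$$h_k(p)|_{X_1}=\rho_P^{(1)}\xi_k(p),\qquad \mathrm{ev}_{yu}h_k=(\mathrm{ev}_y\otimes\mathrm{ev}_uh_{k+1})\xi_k. \tag{9}$$

*First construction.* For $c\in\{0,-1\}$, let $\chi_c$ be the character of $P$ sending every generator to $c$. The map

$$(\rho_P,\chi_0,\chi_{-1}):P\to A_0\oplus\mathbb C\oplus\mathbb C$$

is onto, since $\rho_P$ is onto and $p_1\mapsto(1,0,-1)$.

Let $s=(s_k)_{k\ge0}$ be any sequence in $\{0,-1\}$. For each $k$ and $g\in G$, extend $g$ to a continuous function $\tilde g:X_1\to[-1,1]$ with $\tilde g(v)=s_k$. Let $\xi_k(p_g)\in B\otimes P$ be a self-adjoint contraction lifting $(\tilde g,0,-1)$. This defines morphisms $\xi_k:P\to\Phi(P)$ with $(\mathrm{ev}_y\otimes\chi_c)\xi_k=\chi_c$.

By (9) and induction on the length $|w|$,

$$\mathrm{ev}_{wv}h_k=\chi_{s_{k+|w|}}.$$

In particular, $A(\xi)$ contains a function $f^s=h_0(p_1)$ with $f^s(wv)=s_{|w|}$.

Take $s=0$. Every function in $C$ is then constant on the set of all points $wv$. So for $f\in\Psi^n(C)$, the continuous function $F_m(\mathbf y)=f((\mathbf y|_m)v)$ is independent of $m\ge n$. Consequently, every $f$ in this realization satisfies:

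$$(F_m)\text{ converges uniformly on }Y^{\mathbb N}. \tag{10}$$

For alternating $s$, the function $f^s$ violates (10). So there are at least two realizations. Moreover, $\|f^s-f^{s'}\|\ge1$ for $s\ne s'$, so a separable realization contains only countably many $f^s$. In the metrizable case all these realizations are separable, and hence there are continuum many distinct ones.

*Second construction.* Suppose $f$ belongs to every realization. We claim that

$$\sup_{w\in Y^n,\ x\in X_0}|f(wv)-f(wx)|\to0. \tag{11}$$

Otherwise there are $\delta>0$, integers $n_i$ with $n_{i+1}>n_i+2i+1$, words $w_i\in Y^{n_i}$ and points $z_i\in X_0$ such that $|f(w_iv)-f(w_iz_i)|\ge\delta$. Choose a sequence $x_k\in X_0$ with $x_k=z_i$ whenever $|k-n_i|\le i$.

This time, extend each $g\in G$ to $\tilde g:X_1\to[-1,1]$ with $\tilde g(v)=g(x_k)$, and let $\xi_k(p_g)$ be a self-adjoint contraction lifting $\tilde g$. Then $\mathrm{ev}_vh_k=\mathrm{ev}_{x_k}h_k$. By (9), for every word $w$,

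$$h_k(p)(wv)=h_k(p)(wx_{k+|w|}). \tag{12}$$

Let $E$ be the set of $e\in L$ such that, for every $l\in\mathbb Z$,

$$\lim_{i\to\infty}\ \sup_{w\in Y^{n_i+l}}|e(wv)-e(wz_i)|=0.$$

This is a closed subalgebra, and it contains each $h_k(P)$ by (12). Also $\Psi(E)\subset E$. Indeed, for $e\in\Psi(E)$ the set $\{e(y\,\cdot):y\in Y\}$ is norm compact in $E$, so each of the limits above is uniform on it.

Hence $A(\xi)\subset E$. But $f\notin E$, a contradiction. This proves (11).

Together, (10) and (11) say that $f\in A_\infty$. With Proposition 4.2, we conclude that

$$A_\infty=\bigcap\{A:A\text{ is a realization}\}. \tag{13}$$

By Lemma 7.1, this proves (c). ∎

Finally, when $X_1\ne X_0$, (13) shows that a smallest realization exists exactly when $A_\infty$ is a realization. By Theorem 2(c) and Lemma 7.2, this is equivalent to full injectivity. This completes **(d)**. ∎

## 8. Examples

**Example 8.1 (a limit space that is not $T_1$).** Let $Y=\{0,1\}$ and $X_0=\{p,q\}$. Form $X_1$ by the single identification $0p=1q$, and embed $X_0$ by $p=1p$ and $q=1q$.

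Since $0q\notin X_0$, (8) shows that a word $w$ with $wX_0\cap X_0\ne\emptyset$ contains at most one $0$. Again by (8), every element of every $\Gamma_n(x)$ therefore ends in $1^\infty$. On the other hand, $w01^\infty$ and $w1^\infty$ are both addresses of $wq$.

So the sequences ending in $1^\infty$ form a single dense class, and all other classes are singletons. Thus $X_\infty$ is not $T_1$, and $K$ is a point. Nevertheless, Theorem 1(a) gives a compact metrizable fixed point containing every $X_n$, where $|X_n|=2^n+1$.

**Example 8.2 (quantizing any fully injective scheme).** Take a fully injective scheme and a unital embedding of $C(Y)$ in a nuclear C\*-algebra $B$. Then $C(X_1)\subset B\otimes C(X_0)$ is a C\*-scheme. Enlarging $B$ enlarges $A_m$ and $N_m$, so the scheme remains separated.

Theorem 2 gives a self-similar subalgebra of $B^{\otimes\mathbb N}$ that contains $C(X_\infty)$, maps onto every $A_n$, and is initial. It is nuclear if $X_0$ is metrizable. The gasket with $\mathbb C^3\subset M_3$ is the scheme of [3]. The construction applies equally to the Sierpiński carpet.

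**Example 8.3 (separation and quadratic algebras).** Let $H=\mathbb C^d$, and let $Q\ne0,1$ be an orthogonal projection on $H\otimes H$. Put $B=M_d\otimes M_d$ and $A_0=\mathbb C\oplus M_d$. Define a nonunital embedding

$$\psi:A_0\to B\otimes A_0=M_d^{\otimes2}\oplus M_d^{\otimes3},\qquad\psi(\lambda,a)=(\lambda Q,\ a\otimes Q).$$

Let $A_1=\psi(A_0)\oplus\mathbb C(1-\psi(1))$, with $r=\psi^{-1}$ on the first summand and $r=0$ on the second.

*This scheme is separated if and only if the quadratic algebra $T(H)/(\ker Q)$ is finite-dimensional.*

*Proof.* The degree $k$ part of the quadratic algebra is isomorphic to $W_k=\bigcap_{i<k}\operatorname{ran}Q_{i,i+1}\subset H^{\otimes k}$.

Iterating $\psi$ gives sections $\psi_m(\lambda,a)=(\lambda Q^{\otimes m},a\otimes Q^{\otimes m})$ of $r_m$. By induction, $x\psi_m(1)=\psi_m(r_mx)$ for $x\in A_m$. Hence $N_m=(B_m\otimes A_0)(1-\psi_m(1))$, and the distance in (1) equals

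$$\max\Big\{\|(\lambda-b)Q^{\otimes m}\|,\ \|(a\otimes1-b\otimes1)(1\otimes Q^{\otimes m})\|\Big\}.$$

If every $W_{2m+1}$ is nonzero, take $(\lambda,a)=(1,0)$ and test on a unit vector of $W_{2m+1}$. The maximum is at least $1/2$, so separation fails.

Suppose instead that $W_{2k+1}=0$. Then $\vartheta=\|(1\otimes Q^{\otimes k})(Q^{\otimes k}\otimes1)\|<1$. For self-adjoint $(\lambda,a)$ and $m=l(k+1)$, put

$$R=1\otimes Q^{\otimes(m-1)}\otimes1,\qquad b=\lambda(1-R)+(a\otimes1)R.$$

Then $b$ is self-adjoint and the second norm vanishes. Splitting the $2m$ factors into $l$ blocks of length $2k+2$ gives $\|RQ^{\otimes m}\|\le\vartheta^l$. So the first norm tends to zero as $l\to\infty$. ∎

For $d\ge2$, the antisymmetric projection therefore gives a separated scheme, and the symmetric projection does not. Both have separable realizations by Theorem 2(a).
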